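\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Ft}{\mathbb{F}_{2}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathcal{T}r}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}

\title{Surface Words are Detected by Two Groups of Signed Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Substituting independent Haar-random elements of a compact group for the letters of a word $w$ produces a probability measure on the group. Magee and Puder proved that if these measures agree with those of a surface word, then an automorphism of the free group takes $w$ to that surface word.

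We give a short and self-contained proof of this theorem, which needs only finite groups. It compares the expected trace of $w$ in two groups of signed permutation matrices. The two expectations are trivially equal for a surface word, and linear algebra over the field with two elements shows that they differ for every non-trivial word outside the orbits of the surface words.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\F_r$ be the free group with basis $X=\{x_1,\ldots,x_r\}$, and let $w\in\F_r$. For a compact group $G$, the \emph{$w$-measure} on $G$ is the distribution of $w(g_1,\ldots,g_r)$, where $g_1,\ldots,g_r\in G$ are independent and Haar-random. It is unaffected by adding to $X$ generators which $w$ does not use. When $G$ is a group of matrices, $\Tr_w(G)$ stands for the expected trace under this measure.

\subsection*{Surface words and their measures}

The \emph{surface words} are
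\[
[x_1,x_2]\cdots[x_{2g-1},x_{2g}]\qquad\text{and}\qquad x_1^2\cdots x_g^2\qquad(g\ge1),
\]
where $[x,y]=xyx^{-1}y^{-1}$. The study of their measures goes back to Frobenius \cite{Fro96} and to Frobenius and Schur \cite{FS06}.

Write $w\sim w'$ if $w$ and $w'$ lie in the same $\Aut(\F_r)$-orbit. Such words induce the same measure on every finite group $G$, since precomposition with an automorphism permutes the set $\mathrm{Hom}(\F_r,G)$. The converse is a well-known conjecture \cite{AV11,Sha13,PP15}, and the following theorem is its special case for surface words.

\begin{thm}\label{thm:main}
Let $w\in\F_r$ and $g\ge1$.
\begin{enumerate}
\item If the measures of $w$ and of $[x_1,x_2]\cdots[x_{2g-1},x_{2g}]$ agree on every finite group, then $r\ge2g$ and $w\sim[x_1,x_2]\cdots[x_{2g-1},x_{2g}]$.
\item If the measures of $w$ and of $x_1^2\cdots x_g^2$ agree on every finite group, then $r\ge g$ and $w\sim x_1^2\cdots x_g^2$.
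\end{enumerate}
In particular, these conclusions hold if the measures agree on every compact group.
\end{thm}

The statement is known, and our contribution is its proof. The version for compact groups is the main theorem of Magee and Puder \cite[Theorem 1.4]{MP21}. They derive it from their asymptotic results on word measures on $\mathrm{U}(N)$ and $\mathrm{O}(N)$, together with the analysis of random permutations by Puder and Parzanchevski \cite{PP15}, and they ask whether finite groups suffice. Hanany, Meiri and Puder \cite{HMP20} showed that they do for $[x_1,x_2]$. Wilton \cite{Wil21} showed this for every surface word that involves all $r$ generators. His argument is brief, but it rests on the existence of surface subgroups \cite{Wil18} and of virtual retractions \cite{Wil08} in limit groups, and on the cohomology of profinite surface groups. The case of arbitrary $r$ was obtained by Ascari and Fruchter \cite[Corollary D]{AF25} from a theorem on virtual homological torsion. It also follows from Wilton's result and a theorem of Jaikin-Zapirain, Souza and Zalesski \cite[Theorem 1.6]{JSZ26}.

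The proof below uses none of these results, and it treats all $r$ and both kinds of surface words together. Its only inputs are two textbook lemmas on free groups, which we prove in Section \ref{sec:prelim}.

\subsection*{Word measures on two groups of signed permutations}

Let $V=\Ft^{\,d}$, with $\GL(V)$ acting on the right. For $\gamma\in\GL(V)$ and a function $f\colon V\to\Ft$, let $M(f,\gamma)$ be the real matrix, with rows and columns indexed by $V$, whose only non-zero entry in row $v$ is
\[
M(f,\gamma)_{v,\,v\gamma}=(-1)^{f(v)}.
\]
We have $M(f,\gamma)M(f',\gamma')=M(f'',\gamma\gamma')$ with $f''(v)=f(v)+f'(v\gamma)$. Hence the following two sets are finite groups.

\begin{defn}
For $d\ge1$, let
\[
\A_d=\{M(f,\gamma)\mid f\text{ linear},\ \gamma\in\GL(V)\},\qquad
\W_d=\{M(f,\gamma)\mid f\text{ arbitrary},\ \gamma\in\GL(V)\}.
\]
\end{defn}

Abstractly, $\A_d$ is an affine group over $\Ft$ and $\W_d$ is a wreath product. Call a word \emph{quadratic} if for each $x\in X$ the total number of occurrences of $x$ and $x^{-1}$ in it is $0$ or $2$. This property survives free and cyclic reduction. Surface words are quadratic, and so is the trivial word.

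\begin{thm}\label{thm:trace}
Let $w\in\F_r$ and let $d\ge1$.
\begin{enumerate}
\item If $w$ is quadratic, then $\Tr_w(\A_d)=\Tr_w(\W_d)$.
\item If $\Tr_w(\A_d)=\Tr_w(\W_d)$ and $d\ge|w|$, then the $\Aut(\F_r)$-orbit of $w$ contains a quadratic word.
\end{enumerate}
\end{thm}

To the best of our knowledge this criterion is new. Theorem \ref{thm:main} follows from it by the classical normal form for quadratic words.

\subsection*{Overview of the proof}

Both expected traces count closed walks in $V$ that spell $w$, and each such walk attaches a list of vectors to every generator. In $\A_d$ the walk is counted if each list sums to zero. In $\W_d$ it is counted if each list splits into pairs of equal vectors. The second condition implies the first, and for lists of length two they are the same. For the converse, take $w$ shortest in its orbit and impose on the vertices of a walk only the linear relations that the first condition requires. Whitehead's lemma shows that the resulting vectors do form a walk, and that no proper non-empty sublist sums to zero. Such a list can split into pairs only if it has length at most two.

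Some of the ideas have precedents. Computing an expected trace by summing over closed walks and averaging out the signs is how Magee and Puder treat $C_2\wr S_N$ in \cite[Section 3.1]{MP21}. The absence of cut vertices in a Whitehead graph is also the starting point of Wilton's construction of surfaces \cite{Wil18}, and in \cite{Wil21} he too finds the obstruction with $\Ft$-coefficients. The sums of our lists are values of Fox derivatives \cite{Fox53}. Linear algebra over free group algebras was applied to related questions in \cite{EPS21,GJ23}.

\medskip
Section \ref{sec:prelim} contains the two classical lemmas. Theorem \ref{thm:trace} is proved in Section \ref{sec:trace} and Theorem \ref{thm:main} in Section \ref{sec:surface}. Section \ref{sec:open} poses two questions.

\subsection*{Notation}

A \emph{letter} is an element of $X^{\pm1}=X\cup X^{-1}$, and $|w|$ is the length of the reduced form of $w$. We call $w$ \emph{minimal} if no word in its $\Aut(\F_r)$-orbit is shorter. A minimal word is cyclically reduced.

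\section{Preliminaries}\label{sec:prelim}

\subsection*{Whitehead graphs}

Let $w=a_1\cdots a_\ell$ be a non-trivial cyclically reduced word, with indices read modulo $\ell$. The vertices of its \emph{Whitehead graph} are the $2r$ letters. For each $j\in\mathbb{Z}/\ell$ there is an edge, also called $j$, joining $a_j^{-1}$ to $a_{j+1}$. No edge is a loop. Let $E_a$ be the set of edges at the vertex $a$, so that $|E_a|$ is the number of occurrences of $a^{\pm1}$ in $w$. For a set $S$ of vertices, let $\delta S$ be the set of edges with exactly one endpoint in $S$.

The next lemma is Whitehead's observation that a minimal word has no cut vertex \cite{Whi36}; see also \cite[Section I.4]{LS77}.

\begin{lem}\label{lem:whitehead}
If $w$ is minimal and $\delta S\subseteq E_a$, then $\delta S=\emptyset$ or $\delta S=E_a$.
\end{lem}

\begin{proof}
Passing to the complement of $S$ does not change $\delta S$, so we may assume $a^{-1}\notin S$. If $a\notin S$, adding $a$ to $S$ replaces $\delta S$ by $E_a\setminus\delta S$, so we may also assume $a\in S$. Let $\epsilon$ be the indicator function of $S$. Put $\bar b=1$ for $b=a^{\pm1}$, and $\bar b=b$ for every other letter $b$. The formula
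\[
\theta(b)=a^{\epsilon(b)}\,\bar b\,a^{-\epsilon(b^{-1})}\qquad(b\in X^{\pm1})
\]
is compatible with inversion, fixes $a$, and multiplies each remaining generator on both sides by powers of $a$. It therefore defines an automorphism of $\F_r$. The word $\theta(w)$ is conjugate to
\[
\prod_{j=1}^{\ell}\bar a_j\,a^{\epsilon(a_{j+1})-\epsilon(a_j^{-1})},
\]
whose length is at most $\ell-|E_a|+|\delta S|$. Minimality gives $|\delta S|\ge|E_a|$, and so $\delta S=E_a$.
\end{proof}

\subsection*{Quadratic words}

The second lemma is the algebraic form of the classification of surfaces \cite[Section I.7]{LS77}. We recall the usual proof.

\begin{lem}\label{lem:normal}
The $\Aut(\F_r)$-orbit of a non-trivial quadratic word $q\in\F_r$ contains a surface word in at most $r$ generators.
\end{lem}

\begin{proof}
If the words $A,B,C,D$ avoid the displayed generators, then
\begin{align}
xAxB&\sim x^2A^{-1}B,\label{eq:square}\\
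xAyBx^{-1}Cy^{-1}D&\sim[x,y]ADCB.\label{eq:commutator}
\end{align}
For \eqref{eq:square}, substitute $x\mapsto xA^{-1}$. For \eqref{eq:commutator}, substitute $y\mapsto A^{-1}yB^{-1}$, then $x\mapsto CBx$, and conjugate.

We may take $q$ cyclically reduced. Up to rotating $q$ and inverting generators, one of the two moves applies. Indeed, if some letter occurs twice, use \eqref{eq:square}. Otherwise take a shortest subword of the form $aUa^{-1}$. Then $U$ is non-empty and the inverse of each of its letters occurs outside this subword, so \eqref{eq:commutator} applies. In both cases we have split off a square or a commutator, and what is left is a quadratic word in the other generators. By induction on $r$, the word $q$ is equivalent to a product of blocks $x^2$ and $[y,z]$ in disjoint sets of generators.

If both kinds of block occur, two of different kinds are adjacent. Within the free group on $x,y,z$, conjugation, the substitution $x\mapsto xy^{-1}$ and two uses of \eqref{eq:square} give
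\[
[y,z]x^2\sim x^2[y,z]\sim y^{-1}(xz)y^{-1}(z^{-1}x)\sim y^{-2}z^{-1}x^{-1}z^{-1}x\sim y^{-2}z^{-2}x^2\sim x^2y^2z^2 .
\]
Repeating this removes all the commutators. Finally, permute the generators.
\end{proof}

\section{Expected trace in the two groups}\label{sec:trace}

\subsection{Closed walks}

Fix $w=a_1\cdots a_\ell$ and $V=\Ft^{\,d}$. For $x\in X$ let $I_x=\{i\mid a_i=x^{\pm1}\}$. Given vectors $v_0,\ldots,v_\ell\in V$, define the \emph{tail} $t_i$ and the \emph{head} $h_i$ of the $i$-th step by
\begin{equation}\label{eq:tails}
(t_i,h_i)=\begin{cases}(v_{i-1},v_i)&\text{if }a_i\in X,\\ (v_i,v_{i-1})&\text{if }a_i\in X^{-1}.\end{cases}
\end{equation}

\begin{defn}
A \emph{closed walk} consists of a tuple $(\gamma_x)_{x\in X}\in\GL(V)^r$ and vectors $v_0,\ldots,v_\ell\in V$, such that $v_\ell=v_0$ and $t_i\gamma_x=h_i$ for all $x\in X$ and $i\in I_x$. It is
\begin{itemize}
\item \emph{balanced} if $\sum_{i\in I_x}t_i=0$ for every $x\in X$;
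\item \emph{even} if, for every $x\in X$, each vector of $V$ appears an even number of times in the list $(t_i)_{i\in I_x}$.
\end{itemize}
\end{defn}

As the characteristic is two, every even walk is balanced.

\begin{lem}\label{lem:count}
We have
\[
\Tr_w(\A_d)=\frac{\#\{\text{balanced closed walks}\}}{|\GL(V)|^r},\qquad
\Tr_w(\W_d)=\frac{\#\{\text{even closed walks}\}}{|\GL(V)|^r}.
\]
In particular, the two expected traces are equal if and only if every balanced closed walk is even.
\end{lem}

\begin{proof}
Substitute $M(f_x,\gamma_x)$ for each $x\in X$. The inverse of this matrix is its transpose, so expanding the trace of the product gives
\[
\sum\ \prod_{x\in X}(-1)^{\sum_{i\in I_x}f_x(t_i)},
\]
where the outer sum runs over the closed walks with the given tuple $(\gamma_x)$. Now average over the functions $f_x$. They are independent of each other and of the $\gamma_x$, and each is uniform in a vector space $\Phi$, which consists of the linear functions for $\A_d$ and of all functions for $\W_d$. The factor indexed by $x$ has mean $1$ if the linear functional $f\mapsto\sum_{i\in I_x}f(t_i)$ vanishes on $\Phi$, and mean $0$ otherwise. It vanishes on the linear functions exactly when $\sum_{i\in I_x}t_i=0$. It vanishes on all functions exactly when each vector appears an even number of times among these $t_i$. Averaging over the $\gamma_x$ gives the two formulas.
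\end{proof}

\subsection{A walk with no extra relations}

\begin{lem}\label{lem:walk}
Let $w=a_1\cdots a_\ell$ be minimal, with $1\le\ell\le d$. Then there is a balanced closed walk such that, for every $x\in X$ and $J\subseteq I_x$,
\begin{equation}\label{eq:free}
\sum_{i\in J}t_i=0\quad\Longleftrightarrow\quad J=\emptyset\ \text{ or }\ J=I_x.
\end{equation}
\end{lem}

\begin{proof}
Identify $\Ft^{\,\ell}$ with the space of sets of edges of the Whitehead graph, added by symmetric difference. The sum of the $E_b$ over $b\in S$ is $\delta S$, so the sets $\delta S$ form a subspace. The quotient by this subspace has dimension at most $d$, and we embed it in $V$. Let $v_j\in V$ be the image of the edge $j\in\mathbb{Z}/\ell$, so that $v_\ell=v_0$. By construction, the sum of the $v_j$ over a set of edges is zero exactly when that set has the form $\delta S$. Hence, by Lemma \ref{lem:whitehead}, for each letter $a$ the only non-trivial linear relation in the list $(v_j)_{j\in E_a}$ is that its total sum is zero.

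Define $t_i$ and $h_i$ by \eqref{eq:tails}. The edges at $x\in X$ are the edges $i-1$ with $a_i=x$ and the edges $i$ with $a_i=x^{-1}$. So, up to order, the list $(t_i)_{i\in I_x}$ is $(v_j)_{j\in E_x}$. In the same way, $(h_i)_{i\in I_x}$ is $(v_j)_{j\in E_{x^{-1}}}$. This proves \eqref{eq:free}, and shows that the lists $(t_i)_{i\in I_x}$ and $(h_i)_{i\in I_x}$ satisfy exactly the same linear relations. Therefore $t_i\mapsto h_i$ defines a linear isomorphism between their spans. Extend it to some $\gamma_x\in\GL(V)$. The $\gamma_x$ and the $v_j$ form a closed walk, which is balanced by \eqref{eq:free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
If $w$ is quadratic, each list $(t_i)_{i\in I_x}$ has length $0$ or $2$. Two vectors of $V$ sum to zero only if they are equal, so every balanced closed walk is even. Lemma \ref{lem:count} gives the first part.

For the second part we may assume $w\ne1$. We may also replace $w$ by a minimal word in its orbit, as this changes neither expected trace and does not increase $|w|$. By Lemma \ref{lem:count}, the balanced walk of Lemma \ref{lem:walk} is even. So if $I_x\ne\emptyset$, there are distinct $i,j\in I_x$ with $t_i=t_j$. Then $t_i+t_j=0$, and \eqref{eq:free} gives $I_x=\{i,j\}$. Thus $w$ is quadratic.
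\end{proof}

\section{Surface words and the proof of Theorem \ref{thm:main}}\label{sec:surface}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s$ be a surface word of either kind, and suppose that the measures of $w$ and $s$ agree on every finite group. Choose $d\ge\max(|w|,1)$. The first part of Theorem \ref{thm:trace}, applied to $s$, gives
\[
\Tr_w(\A_d)=\Tr_s(\A_d)=\Tr_s(\W_d)=\Tr_w(\W_d).
\]
By the second part and Lemma \ref{lem:normal}, we have $w\sim s'$, where $s'\in\F_r$ is trivial or a surface word. The measures of $s$ and $s'$ then agree on every finite group, and it remains to deduce that $s'=s$.

On the cyclic group $C_3$, a product of commutators is always trivial, whereas $x_1^2\cdots x_g^2$ is uniformly distributed. On the dihedral group $D_4$ of order $8$, all squares and commutators lie in the center $\{\pm1\}$. A random square equals $1$ with probability $\frac34$ and a random commutator with probability $\frac58$, so their means are $\frac12$ and $\frac14$. By independence, a surface word in $n$ generators has mean $2^{-n}$, and the trivial word has mean $1$. So $s'$ is a surface word of the same kind as $s$ and in the same number of generators. That is, $s'=s$, and in particular this number is at most $r$.
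\end{proof}

\begin{rem}
Only four groups were used: $C_3$, $D_4$, and $\A_d$ and $\W_d$ for a single $d\ge\max(|w|,1)$.
\end{rem}

\begin{rem}
The same lemmas recover the theorem of Puder and Parzanchevski \cite{PP15} that a word inducing the uniform measure on every finite group is primitive. Such a word $w$ is non-trivial, and we may take it minimal. Let $d=|w|$. The closed walks that stay at $0$ are balanced and contribute $1$ to $\Tr_w(\A_d)$, and for the word $x_1$ there are no other balanced closed walks. Since $\Tr_w(\A_d)=\Tr_{x_1}(\A_d)=1$, the walk of Lemma \ref{lem:walk} stays at $0$. Then \eqref{eq:free} gives $|I_x|\le1$ for every $x$, so $w$ is primitive. For other proofs see \cite{Wil18,GJ23}.
\end{rem}

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item How far can the bound $d\ge|w|$ in Theorem \ref{thm:trace} be lowered? Some dependence on $w$ is necessary, since a suitable high power of $x_1$ is identically trivial on $\W_d$ and on its subgroup $\A_d$.
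\item Every $\GL(V)$-invariant space of functions $V\to\Ft$ gives a group of signed permutation matrices, and the proof of Lemma \ref{lem:count} applies to it. Do the expected traces in these groups, for instance for the polynomials of bounded degree, determine any further $\Aut(\F_r)$-orbits?
\end{enumerate}

\end{document}
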